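# Exact Gibbs state preparation with noisy dissipative circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dissipative variational quantum algorithms (D-VQAs) add probabilistic RESET gates to a unitary circuit, which lets them prepare Gibbs states without ancillas. However, they are known to cancel noise exactly only for a single qubit, and existing constant-depth constructions of many-body Gibbs states assume perfect gates. In this work we show that classically correlated RESET gates cancel noise exactly at every system size. For any nearest-neighbor Hamiltonian on a ring and any inverse temperature $\beta$, we construct a single ancilla-free circuit of constant depth. For every local noise below a size-independent threshold, some distribution of RESET patterns makes its noisy output equal to the Gibbs state. No error correction, postselection or negative weights are needed, and given the noise, the distribution can be sampled in polynomial time. The threshold is doubly exponentially small in $\beta$, and we prove that no protocol can avoid this dependence.

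## I. Introduction

Thermal states are natural targets for a quantum computer that runs without error correction. They are needed in quantum simulation and machine learning and, unlike ground states, they are mixed. One may therefore hope that the entropy produced by a noisy device can stand in for part of the entropy of the target.

Ilin and Arad [1] proposed an ansatz for this setting. Their D-VQA interleaves two-qubit unitaries with gates that reset a qubit with a tunable probability. For one qubit with Bloch vector $\mathbf r$, they showed that such a gate cancels depolarizing noise of rate $\eta$ exactly if and only if $\eta\le1-|\mathbf r|$. For rings of up to six qubits, they found numerically that the ansatz tolerates noise better than unitary ones.

Their noisy fidelities nevertheless fell with the system size, and they expected the mechanism to be insufficient at tens of qubits. Indeed, at a fixed noise rate, almost every run of a large circuit contains an extensive number of faults. Probabilistic error cancellation (PEC) [2] removes them from expectation values, but it uses negative weights and has an exponential sampling cost.

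In this work we show that exact cancellation survives at any size. We keep the gates and layout of Ref. [1] and make one change: the classical bits that decide which resets fire may be correlated. We prove three statements for nearest-neighbor Hamiltonians on a ring of $n$ qubits.

1. The Gibbs state is an exact mixture of states prepared by two layers of unitaries on $e^{O(\beta)}$ consecutive qubits (Theorem 1). The best previous exact constant-depth construction [3] uses blocks of $\exp(e^{O(\beta)})$ qubits.
2. One fixed dissipative circuit, of depth independent of $n$, prepares the Gibbs state exactly under any local noise of strength at most $\lambda_*=\exp(-e^{O(\beta)})$. Only the distribution of the bits depends on the noise (Theorem 2, our main result).
3. This form of the threshold is optimal. For an Ising chain, a depolarizing rate $\exp(-e^{\Omega(\beta)})$ already makes the output of any protocol asymptotically orthogonal to the Gibbs state (Theorem 3).

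The paper is organized as follows. Section II reviews earlier work and the results we rely on. Section III gives a one-qubit example and defines the ansatz and the noise model. Section IV develops the analytical tools, and Sec. V contains the theorems. Section VI discusses limitations and open questions.

## II. Background

We consider an even number $n$ of qubits on a ring, with

$$
H=\sum_{i=1}^n h_{i,i+1},\qquad \|h_{i,i+1}\|\le1,\qquad \rho_G=\frac{e^{-\beta H}}{\operatorname{Tr}e^{-\beta H}} .\tag{1}
$$

Translation invariance is not assumed. We take $\beta\ge1$, since a smaller $\beta$ can be absorbed into $H$. The norm $\|\cdot\|$ is the operator norm, and constants in $O(\cdot)$ are absolute unless stated otherwise. The one-qubit depolarizing channel is $\mathcal N_\eta[\rho]=(1-\eta)\rho+\eta\operatorname{Tr}(\rho)I/2$.

The relevant earlier work falls into two groups. The first assumes perfect gates. In one dimension, $\rho_G$ can be approximated in polylogarithmic depth at any temperature [4, 5]. Exact decompositions are known into product states at high temperature [6], and into matrix product states of bounded bond dimension at any temperature [7]. The closest result to ours is by Pilatowsky-Cameo, Styliaris, Bakshi and Malz [3]. They write $\rho_G$ as a mixture of products over blocks of $\exp(e^{O(\beta)})$ qubits, and so prepare it by an ensemble of noiseless circuits of depth $\exp(e^{O(\beta)})$.

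The second group addresses noise. It includes protocols that use noise as a source of entropy or tolerate it under additional assumptions [1, 8, 9]. It also includes stability bounds for dissipative dynamics [10, 11], which limit the bias that noise causes but do not remove it. To our knowledge, no earlier result prepares general one-dimensional Gibbs states with vanishing global error at a fixed noise rate.

We use three published facts about many-body systems.

**(F1)** *Clustering* (Theorem 1 of Ref. [12]). In the Gibbs state of an open chain with terms as in Eq. (1), unit-norm operators with supports at distance $r$ have connected correlation at most $c_1\exp(-\sqrt{r/r_\beta})$. Here $c_1=O(1)$ and $r_\beta=e^{O(\beta)}$.

**(F2)** *Minimal output entropy* [13]. For every $k$-qubit state $\sigma$, the entropy of $\mathcal N_\eta^{\otimes k}[\sigma]$ is at least $k\,h(\eta/2)$, where $h$ is the binary entropy in nats.

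**(F3)** *The infinite chain* [14]. For translation-invariant $H$, the states $\rho_G$ converge locally as $n\to\infty$ to a unique equilibrium state $\omega$, whose connected correlations vanish at large distance. For local $O$ and real $t$, the operators $e^{tH}Oe^{-tH}$ converge in norm.

## III. Dissipative circuits and noise cancellation

In this section we illustrate the mechanism on one qubit, and then describe the ansatz and its noise.

### A. A single-qubit example

Let $\rho$ have Bloch vector $\mathbf r$ with $|\mathbf r|<1$, and put $\kappa=(1-|\mathbf r|)/2$. The six operators $\rho\pm\kappa P$, with $P\in\{X,Y,Z\}$, are states. Their Bloch vectors form an octahedron around $\mathbf r$. If noise moves each vertex by less than the inradius $(1-|\mathbf r|)/\sqrt3$, the target stays inside their convex hull. Changing the six probabilities then cancels the noise exactly.

On $n$ qubits this argument tolerates only exponentially small noise, because $\kappa$ is limited by the smallest eigenvalue of $\rho_G$. We will need a local version of it, in which each cluster of faults is compensated by changing nearby probabilities.

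### B. The correlated ansatz

The dissipative gate of Ref. [1], with its reset state fixed to $|0\rangle$, is

$$
\mathcal R_i(p)[\rho]=(1-p)\rho+p\,|0\rangle\langle0|_i\otimes\operatorname{Tr}_i\rho .
$$

The circuit starts in $|0\rangle^{\otimes n}$ and has $D$ layers. Each layer consists of an even and an odd row of nearest-neighbor unitaries, followed by an $\mathcal R$ gate on every qubit. To run it, one draws a *pattern* $a\in\{0,1\}^{nD}$ that says which resets fire, and executes that instance. If $\tilde\rho(a)$ is its noisy output and $\pi$ is the distribution of patterns, the prepared state is $\sum_a\pi(a)\tilde\rho(a)$.

In Ref. [1], $\pi$ is a product distribution. We allow any $\pi$, which changes nothing on the quantum device. Correlations are necessary for exactness at constant depth. With a product $\pi$ and no crosstalk, connected correlations vanish beyond distance $O(D)$, whereas in the classical Ising ring they are nonzero at all distances.

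The unitaries do not depend on $a$. Even so, the pattern can select among many operations.

**Lemma 1.** *Let $V_0,\dots,V_k$ be isometries from $\mathbb C^d$ into $q$ consecutive qubits, with $3d\le2^q$. There is a circuit of depth $k2^{O(q)}$ on these qubits such that, for each $i\ge1$, some noiseless instance maps $V_0\rho V_0^\dagger$ to $V_i\rho V_i^\dagger$ for all $\rho$.*

*Proof.* Suppose $V$ and $V'$ have orthogonal ranges. Embed $\mathbb C^d$ in the last $q-1$ qubits, and choose a unitary $U$ with $UV|v\rangle=|1\rangle|v\rangle$ and $UV'|v\rangle=|0\rangle|v\rangle$. Apply $U$, an $\mathcal R$ gate on the first qubit, and then $U^\dagger$. This sequence takes $V\rho V^\dagger$ to $V'\rho V'^\dagger$ if the reset fires, and is the identity otherwise.

For each $i$, pick $V_i'$ with range orthogonal to those of $V_0$ and $V_i$. Concatenate the sequences for $V_0\to V_i'$ and $V_i'\to V_i$ over all $i$, and fire only the two resets of the desired $i$. Each $U$ has an exact nearest-neighbor circuit of depth $2^{O(q)}$ [15]. ∎

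### C. Noise model

A *location* is a two-qubit gate, an $\mathcal R$ gate (fired or not), or the initialization of a qubit, which we treat as an identity gate on the ideal $|0\rangle$. *Noise of strength $\lambda$* replaces each location by a channel within diamond-norm distance $\lambda$ of the ideal one.

This channel may act on the qubits of the location and on their nearest neighbors. It may depend on the location and on whether that location fires. Overlapping channels in one row act in any fixed order.

The model includes the dephasing, amplitude damping and failed resets of Ref. [1]. It also includes coherent errors, idle noise and nearest-neighbor crosstalk.

## IV. Analytical methods

In this section we give a criterion for weights to be positive, a decomposition of a long thermal block, and a way to cut the ring into such blocks.

### A. Positive weights

Divide the ring into consecutive *cells*, and attach to each cell $x$ a variable $s_x$ with finitely many values. An *arc* is a nonempty set of consecutive cells, possibly the whole ring. At most $k$ arcs of $k$ cells contain a given cell.

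We consider linear maps on real functions of $s=(s_x)$, with the norm induced by the supremum norm. A subscript $S$ means that a map acts only on the variables in the arc $S$. The *weight* of a sum $\sum_SG_S$ is $\sum_S12^{|S|}\|G_S\|$. A map is *anchored at $x$* if it equals $\mathrm{id}+\sum_{S\ni x}G_S$, where the sum has weight at most $1$.

**Lemma 2.**

*(a) If $G_1,\dots,G_k$ are anchored at distinct cells, the function $f=G_1\cdots G_k1$ is strictly positive.*

*(b) Let $\|T_S\|\le72^{-|S|}$, and let $T$ be the sum of $\prod_ST_S$ over all families of disjoint arcs, including the empty family. Then $T$ is invertible, and $T^{-1}$ is a product of maps anchored at distinct cells. In particular, $T^{-1}1>0$.*

The proof adapts Dobrushin's induction for polymer models (see Ref. [16]) to noncommuting maps.

*Proof.* We assign a product of overlapping pieces to the union of their arcs, which is again an arc. Weights are then submultiplicative.

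(b) For a set $\Lambda$ of cells, let $T(\Lambda)$ be the part of $T$ that uses only arcs inside $\Lambda$. We show by induction on $|\Lambda|$ that, for each $x\in\Lambda$,

$$
T(\Lambda)=T(\Lambda\setminus x)\Big(\mathrm{id}+\sum_{S\ni x}G_S\Big)
$$

with weight at most $3/8$. By the Neumann series, the inverse of such a factor is anchored at $x$, with weight at most $3/5$. We have

$$
T(\Lambda)=T(\Lambda\setminus x)+\sum_{S:\,x\in S\subseteq\Lambda}T(\Lambda\setminus S)\,T_S .\tag{2}
$$

By the induction hypothesis, $T(\Lambda\setminus S)$ equals $T(\Lambda\setminus x)$ times $|S|-1$ inverse factors anchored in $S$. The new weight is therefore at most $\sum_{k\ge1}k\,2^{k-1}6^{-k}=3/8$. Removing the cells one at a time proves (b).

(a) Expand the product, and group the chosen pieces into components connected by overlap. All pieces of a given $G_t$ contain its anchor, so the choices in disjoint arcs do not constrain each other. Hence

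$$
f=\sum_{\text{disjoint arcs}}\ \prod_S\zeta_S(s_S),\qquad|\zeta_S|\le2^{|S|}12^{-|S|}=6^{-|S|}.\tag{3}
$$

Here $\zeta_S$ sums the connected choices with union $S$. The bound holds because their sizes add up to at least $|S|$, and $S$ contains at most $|S|$ anchors.

Fix $s$, and let $f(\Lambda)$ be the part of Eq. (3) with arcs inside $\Lambda$. It obeys Eq. (2) with the numbers $\zeta_S$ in place of $T_S$. The same induction gives $|f(\Lambda)/f(\Lambda\setminus x)-1|\le3/8$. Since $f(\emptyset)=1$, we get $f>0$. ∎

We pass from functions to operators through an overcomplete expansion, in the spirit of Ref. [17]. Let cell $x$ have $q_x\le q$ qubits, and fix Hermitian operators $\tau_x$ and a number $\kappa>0$. Take $s_x=(\xi_x,P_x)$, where $\xi_x$ is a uniform sign and $P_x$ is a uniform Pauli string on the cell, all independent. Define

$$
F_x=\tau_x+\kappa\xi_xP_x,\qquad F_S=\bigotimes_{x\in S}F_x,\qquad \mathcal Mf=\mathbb E\Big[f(s)\bigotimes_xF_x\Big].\tag{4}
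$$

Then $\mathcal M1=\bigotimes_x\tau_x$. For a Hermitian operator $O=\sum c(P_S)P_S$ on $S$, the function $\widehat O(s_S)=c(P_S)\prod_{x\in S}4^{q_x}\xi_x/\kappa$ satisfies $\mathbb E[\widehat OF_S]=O$.

Given Hermitian operators $y(s_S)$ on $S$, let $T[y]$ be the map that sends $f$ to

$$
(s_S',s_{S^c})\mapsto\mathbb E_{s_S}\big[\widehat{y(s_S)}(s'_S)\,f(s_S,s_{S^c})\big].
$$

Since $|c(P_S)|\le\|O\|$, we obtain

$$
\mathcal M(T[y]f)=\mathbb E\big[f(s)\,y(s_S)\otimes F_{S^c}\big],\qquad\|T[y]\|\le(4^q/\kappa)^{|S|}\max\|y\| .\tag{5}
$$

Thus $T[y]$ replaces $F_S$ by $y$. A product of such maps on disjoint arcs makes all the replacements at once.

### B. Splitting a block

Let $A$, $B$ and $C$ be sets of qubits. Call a unit vector on $ABC$ *split* if its marginal on $AC$ is a product state. Let $\mathcal K$ be the set of nonnegative combinations of projectors onto split vectors. It is a closed convex cone, because these projectors form a compact set of unit trace.

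**Lemma 3.** *Let $\rho$ be a full-rank state on $ABC$. Put $\Omega=I_{AC}\otimes\rho_B$ and $\|\Delta\|_*=\|\Omega^{-1/2}\Delta\Omega^{-1/2}\|$. Suppose that, for some $0<\mu\le1/100$,*

$$
\rho\ge\mu\Omega,\qquad\|\rho_{AC}-\rho_A\otimes\rho_C\|\le\mu^4,\qquad\operatorname{Tr}\rho_B^2\le\mu^{30}.\tag{6}
$$

*Then $\rho+\Delta\in\mathcal K$ for every Hermitian $\Delta$ with $\|\Delta\|_*\le\mu^4/2$.*

*Proof.* Let $d=\dim AC$. Twirling over the Pauli strings on $AC$ shows that

$$
O\le d\,I_{AC}\otimes O_B\quad\text{for all }O\ge0 .\tag{7}
$$

The trace of the first hypothesis gives $d\le1/\mu$. Hence $\mu\Omega\le\rho\le\Omega/\mu$. Also $\rho_A,\rho_C\ge\mu I$.

We first show that every Hermitian $\tau$ with $\|\tau-\rho\|_*\le\mu^4$ lies within distance $\mu^4/2$ of $\mathcal K$.

*Making the marginal a product.* Write $\tau_{AC}-\rho_A\otimes\rho_C=\sum c_{PQ}P\otimes Q$. This operator has norm at most $2\mu^4$, so Cauchy–Schwarz gives $w=\sum|c_{PQ}|\le2d\mu^4\le2\mu^3$. Draw $(P,Q)$ with probability $|c_{PQ}|/w$, draw a uniform sign $\xi$, and set

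$$
\nu=(\rho_A+\xi\sqrt w\,P)\otimes(\rho_C+\xi\operatorname{sgn}(c_{PQ})\sqrt w\,Q),\qquad\tau'=\tau+(\nu-\tau_{AC})\otimes\rho_B .
$$

If $w=0$, take $\nu=\tau_{AC}$. Both factors of $\nu$ are positive. Moreover $\mathbb E\tau'=\tau$, $\tau'_{AC}=\nu$, and $\|\tau'-\rho\|_*\le3\mu^4+2\sqrt w+w\le\mu/2$. Consequently

$$
0\le\tau'\le2\Omega/\mu,\qquad\tfrac\mu2I\le\nu\le2I,\qquad\tau'_B\le\tfrac32\rho_B .
$$

By convexity it suffices to approximate each $\tau'$.

*Passing to pure states.* Let $\psi$ be a complex Gaussian vector with $\mathbb E|\psi\rangle\langle\psi|=\tau'$, and let $\psi_{AC}=\operatorname{Tr}_B|\psi\rangle\langle\psi|$. Wick's formula gives

$$
\mathbb E\|\psi_{AC}-\nu\|_2^2=\operatorname{Tr}(\tau'_B)^2\le3\mu^{30}.
$$

The event $\mathcal G=\{\|\psi_{AC}-\nu\|\le\mu^8\}$ therefore fails with probability at most $3\mu^{14}$. On $\mathcal G$, define

$$
J=\nu^{1/2}\big(\nu^{-1/2}\psi_{AC}\,\nu^{-1/2}\big)^{-1/2}\nu^{-1/2}.
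$$

Then $J\psi_{AC}J^\dagger=\nu$ and $\|J-I\|\le(4/\mu)^{1/2}\,2\mu^7\le\mu^6$. In particular, $\tau''=\mathbb E[1_{\mathcal G}J|\psi\rangle\langle\psi|J^\dagger]$ belongs to $\mathcal K$.

Take any $v$ with $\langle v|\Omega|v\rangle=1$, and put $x=\langle v|\psi\rangle$ and $y=1_{\mathcal G}\langle v|(J-I)|\psi\rangle$. We have $\mathbb E|x|^2\le2/\mu$ and $\mathbb E|x|^4\le8/\mu^2$. By Eq. (7),

$$
\mathbb E|y|^2\le d\mu^{12}\langle v|I\otimes\tau'_B|v\rangle\le2\mu^{11}.
$$

Cauchy–Schwarz now gives

$$
|\langle v|\tau'-\tau''|v\rangle|\le\mathbb E\big[1_{\mathcal G^c}|x|^2+2|xy|+|y|^2\big]\le5\mu^6+4\mu^5+2\mu^{11}\le\mu^4/2 .
$$

*Removing the error.* We finish with Rådström's cancellation argument [18]. Suppose that $\|\Delta\|_*\le\mu^4/2$ and $\rho+\Delta\notin\mathcal K$. Then some linear functional $\varphi$ of dual norm $1$ is nonpositive on $\mathcal K$ and positive at $\rho+\Delta$. Choose $\Delta'$ with $\varphi(\Delta')=\|\Delta'\|_*=\mu^4/2$. The operator $\rho+\Delta+\Delta'$ is farther than $\mu^4/2$ from $\mathcal K$, which contradicts what we just proved. ∎

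### C. Cutting the ring

We begin with a form of Araki's locality estimate [14]. Fix a bond. An operator has *radius* $\ell\ge1$ if it acts within the $\ell$ qubits on each side of the bond. For $u\ge0$, let

$$
\|O\|_{(u)}=\inf\sum_\ell e^{u\ell}\|O_\ell\|,
$$

where the infimum is over decompositions $O=\sum_\ell O_\ell$ with $O_\ell$ of radius $\ell$. This norm is submultiplicative.

Let $H'$ and $H''$ be partial sums of $H$ that agree except possibly on the fixed bond. Apply $O\mapsto OH''-H'O$ to an operator of radius $\ell$. The terms inside its window contribute norm at most $4\ell\|O\|$ at radius $\ell$. The two terms crossing its boundary contribute at most $4\|O\|$ at radius $\ell+1$. All other terms cancel.

The Taylor series of $e^{-tH'}Oe^{tH''}$, sorted by radius, is thus dominated by the solution of $\dot a_\ell=4\ell a_\ell+4a_{\ell-1}$ at time $|t|$. The generating function $g(t,u)=\sum_\ell a_\ell e^{u\ell}$ equals $\exp(e^{u+4t}-e^u)\,g(0,u+4t)$, so

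$$
\|e^{-tH'}Oe^{tH''}\|_{(u)}\le\exp(e^{u+4|t|})\,\|O\|_{(u+4|t|)} .\tag{8}
$$

For $O=I$ and $t=\pm\beta/2$, the right side is at most $\Gamma_u=\exp(2e^{u+2\beta})$. We write $K=\Gamma_0$.

Now cut the ring into $N\ge3$ blocks $A_jB_jC_j$, where $A_j$ and $C_j$ are the first and last $m$ qubits of block $j$. Cut $j$ is the bond between $C_j$ and $A_{j+1}$. Let $H_0$ be $H$ without the terms on the cuts. The next lemma is a variant of the entanglement bulk decomposition of Refs. [3, 7], with the quantitative bound that we need.

**Lemma 4.** *Let $u\ge1$ and $m\ge20e^{4u+6\beta}$, and let every block have at least $3m$ qubits. Then*

$$
e^{-\beta H/2}=E\,e^{-\beta H_0/2}\,\Xi_N\cdots\Xi_1,\qquad E=\bigotimes_jE_j .
$$

*Here $E_j$ acts on $C_jA_{j+1}$ and $\|E_j^{\pm1}\|\le K$. Moreover $\Xi_j=I+\sum_\ell O_{j,\ell}$, where $O_{j,\ell}$ has radius $\ell$ around cut $j$ and $\sum_\ell e^{u(\ell+m)}\|O_{j,\ell}\|\le1/3$.*

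*Proof.* Let $H_j$ be $H_0$ plus the terms on the first $j$ cuts, and let $E_j^\circ=e^{-\beta H_j/2}e^{\beta H_{j-1}/2}$. Define $E_j$ in the same way, keeping only the terms inside $C_jA_{j+1}$. It is exactly the part of radius at most $m$ in the series for $E_j^\circ$. Hence, for $w\ge0$, we have $\|E_j^\circ-E_j\|_{(w)}\le e^{-2um}\Gamma_{w+2u}$ and

$$
\|E_j^{-1}E_j^\circ-I\|_{(w)}\le e^{-2um}\Gamma_{w+2u}^2 .
$$

In the identity $e^{-\beta H/2}=E_N^\circ\cdots E_1^\circ e^{-\beta H_0/2}$, write $E^\circ_j=E_j(E_j^{-1}E^\circ_j)$. Move all the $E_j$, and then $e^{-\beta H_0/2}$, to the left. This gives the factorization, with $\Xi_j$ obtained from $E_j^{-1}E_j^\circ$ by conjugating first with $E_{j-1}\cdots E_1$ and then with $e^{-\beta H_0/2}$.

The first conjugation fixes pieces of radius $\ell\le2m$. A larger piece meets at most $\ell/m$ of the other $E_i$. Its radius grows to at most $2\ell$, and its norm grows by a factor of at most $K^{2\ell/m}\le e^\ell$. This conjugation therefore costs the replacement $w\to2w+1$. Equation (8) handles the second conjugation, and altogether

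$$
\|\Xi_j-I\|_{(u)}\le e^{-2um}\Gamma_{4u+4\beta+1}^3<e^{-um}/3 .\qquad∎
$$

It remains to check that long blocks satisfy the hypotheses of Lemma 3.

**Lemma 5.** *Let $e^m\ge K^2$ and $\mu=e^{-10\beta m}$. There is an $L=m^2e^{O(\beta)}$, with $L\ge6m$, such that the Gibbs state $\rho$ of any open block $ABC$ of at least $L$ qubits satisfies Eq. (6).*

*Proof.* By Eq. (8), $K^{-2}e^{-\beta H''}\le e^{-\beta H'}\le K^2e^{-\beta H''}$ when $H'$ and $H''$ differ by one term. Remove the two terms at the ends of $B$, and then the terms inside $A$ and $C$. This shows that $e^{-\beta H_{ABC}}$ lies within a factor $K^4e^{2\beta m}\le e^{4\beta m}$ of $I\otimes e^{-\beta H_B}$ in the operator order. Hence $\rho\ge4^{-m}e^{-8\beta m}\Omega\ge\mu\Omega$.

Expanding in Pauli strings and using (F1) gives $\|\rho_{AC}-\rho_A\otimes\rho_C\|\le4^mc_1\exp(-\sqrt{|B|/r_\beta})$.

For the purity we depolarize a ground state, as in Ref. [19]. If the block has $k$ qubits, $\mathcal N_\eta^{\otimes k}$ raises the energy by at most $4\eta k$. The Gibbs variational principle and (F2), with $\eta=2e^{-8\beta-1}$, give

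$$
-\ln\|\rho\|\ge k\,[h(\eta/2)-4\beta\eta]\ge ke^{-8\beta-1}.
$$

Finally, $\operatorname{Tr}\rho_B^2\le\|\rho_B\|\le4^m\|\rho\|$. The last two conditions of Eq. (6) therefore hold once $k\ge m^2e^{O(\beta)}$. ∎

## V. Results

We first treat the ideal case and then the noisy one. We then turn to the classical cost and to the optimality of the threshold.

### A. Exact representation by two layers

**Theorem 1.** *There are $m,L=e^{O(\beta)}$ and $\kappa=e^{-O(\beta L)}$ with the following property. Let $n\ge3L$, and cut the ring into $N\ge3$ blocks of $L$ to $2L$ qubits. Then $\rho_G$ is a positive combination of operators*

$$
E\Big(\bigotimes_j\tau_j\Big)E^\dagger .\tag{9}
$$

*Each $\tau_j$ ranges over a list of $2^{O(L)}$ operators on block $j$. For every Pauli string $P$ on the block, $\tau_j\pm\kappa P$ belongs to $\mathcal K$ and has trace at most $2$.*

*In particular, $\rho_G$ is a mixture of pure states, each prepared from $|0\rangle^{\otimes n}$ by two layers of unitaries on at most $2L$ consecutive qubits.*

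*Proof.* For any $m$ with $e^m\ge K^2$, take $\mu$ and $L$ from Lemma 5 and put $\kappa_0=\mu^5/(16L)$. Since $L=m^2e^{O(\beta)}$, there is an absolute constant $c\ge1$ such that $u=c\beta$ satisfies

$$
24\cdot16^m/\kappa_0\le e^{um/2}\tag{10}
$$

for all such $m$. With this $u$, fix $m=\lceil20e^{4u+6\beta}\rceil$ and apply Lemma 4.

Divide each block into cells of $m$ to $2m$ qubits, and use Eq. (4) with $F_x=I+\kappa_0\xi_xP_x$. Let $\Xi_j^{(\ell)}=I+\sum_{\ell'\le\ell}O_{j,\ell'}$. This operator acts on an arc $S$ of at most $2\ell/m+2$ cells, which contains the first cell after cut $j$. Set

$$
y_{j,\ell}=\Xi_j^{(\ell)}F_S\,\Xi_j^{(\ell)\dagger}-\Xi_j^{(\ell-1)}F_S\,\Xi_j^{(\ell-1)\dagger},\qquad G_j=\mathrm{id}+\sum_\ell T[y_{j,\ell}] .
$$

By Eq. (5), $\mathcal M(G_jf)=\Xi_j(\mathcal Mf)\Xi_j^\dagger$. Also $\|y_{j,\ell}\|\le\frac83\,2^{|S|}\|O_{j,\ell}\|$. Equations (5) and (10) then bound the weight of $G_j-\mathrm{id}$ by

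$$
\tfrac83\sum_\ell e^{u(\ell+m)}\|O_{j,\ell}\|<1 .
$$

The $G_j$ are thus anchored at distinct cells. By Lemma 2(a), $f_0=G_N\cdots G_11$ is positive, and Lemma 4 gives

$$
e^{-\beta H}=E\,e^{-\beta H_0/2}(\mathcal Mf_0)\,e^{-\beta H_0/2}E^\dagger .
$$

The product of the $F_x$ in block $j$ has the form $I+Y_j$, with $\|Y_j\|\le4L\kappa_0=\mu^5/4$. It takes at most $8^{2L}$ values. This yields Eq. (9) with $\tau_j=\rho_j^{1/2}(I+Y_j)\rho_j^{1/2}$, where $\rho_j$ is the Gibbs state of the block.

Since $\rho_j\le\Omega/\mu$, we have $\|\tau_j-\rho_j\|_*\le\mu^4/4$. The eigenvalues of $\rho_j$, and hence of $\Omega$, are at least $(2e^{2\beta})^{-2L}$. For $\kappa=\frac14\mu^4(2e^{2\beta})^{-2L}$, Lemma 3 therefore gives $\tau_j\pm\kappa P\in\mathcal K$. The trace is at most $1+\|Y_j\|+4^L\kappa\le2$.

For the last claim, let $b_j$ and $b_j'$ be the first and last $m$ qubits of $B_j$. By uniqueness of purification, a split vector has the form $\psi_j=V_j(\alpha_j\otimes\gamma_j)$. Here $\alpha_j$ is a unit vector on $A_jb_j$, $\gamma_j$ is a unit vector on $b_j'C_j$, and $V_j$ is an isometry from $b_jb_j'$ into $B_j$. Since $E$ does not act on any $B_j$,

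$$
E\bigotimes_j\psi_j=\Big(\bigotimes_jV_j\Big)\bigotimes_j\chi_j,\qquad\chi_j=E_j(\gamma_j\otimes\alpha_{j+1}).\tag{11}
$$

The vector $\chi_j$ lives on the $4m$ consecutive qubits $b_j'C_jA_{j+1}b_{j+1}$, which we call *junction $j$*. One layer prepares the normalized $\chi_j$, and a second applies the $V_j$. ∎

### B. Exact preparation with noise

**Theorem 2.** *There are $D=\exp(e^{O(\beta)})$ and $\lambda_*=\exp(-e^{O(\beta)})$, independent of $n$, with the following property. For every $H$ as in Eq. (1) there is a $D$-layer circuit on the $n$ qubits such that, for every noise of strength $\lambda\le\lambda_*$, some probability distribution $\pi$ satisfies*

$$
\sum_a\pi(a)\,\tilde\rho(a)=\rho_G .
$$

*Proof.* Assume first that $n\ge3L$, and use the blocks of Theorem 1.

*The circuit.* By Carathéodory's theorem, each $\tau_j\pm\kappa P$ is a nonnegative combination of at most $16^L$ split projectors. Fix such a decomposition for every $\tau_j$, $P$ and sign. Let $v_j$ label the $2^{O(L)}$ split vectors $\psi_{v_j}$ that occur on block $j$.

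The circuit has two stages, both given by Lemma 1. The first acts on each junction, with $d=1$, and can prepare any of the normalized vectors $\chi_j(v_j,v_{j+1})$. The second acts on each $B_j$, with $d=4^m$, and can apply any of the isometries $V_j(v_j)$. In the second stage, $V_0$ is the embedding that leaves the middle of $B_j$ in $|0\cdots0\rangle$. All remaining unitaries are identities, and the remaining resets never fire.

The depth is $D=2^{O(L)}$. For each $v=(v_j)$ we obtain a pattern $a(v)$ whose noiseless output is the normalized vector (11).

*Expansion in faults.* Define

$$
\Theta(v)=\Big(\prod_j\|\chi_j\|^2\Big)\,E^{-1}\tilde\rho(a(v))\,(E^{-1})^\dagger .
$$

Without noise, $\Theta(v)=\bigotimes_j|\psi_{v_j}\rangle\langle\psi_{v_j}|$. Write each noisy location as its ideal channel plus a *fault*, a Hermiticity-preserving map of diamond norm at most $\lambda$. Expand $\Theta(v)$ over sets of faults.

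Assign each location to the block that contains its leftmost qubit. Each block has at most $M=O(LD)$ locations. A fault in block $j$ can touch only $B_j$ and junctions $j-1$ and $j$, and it depends only on $v_{j-1},v_j,v_{j+1}$. We say that it *marks* blocks $j-1$, $j$ and $j+1$. Group the faults into clusters connected by overlapping marks. Distinct clusters mark disjoint arcs of blocks.

Suppose blocks $j$ and $j+1$ are not in a common arc. Then neither contains a fault, so junction $j$ is prepared ideally and $C_jA_{j+1}$ is untouched afterwards. We may move $E_j^{-1}$ to the end of the first stage. Together with the factor $\|\chi_j\|^2$, it turns the junction into the product state $\gamma_j\otimes\alpha_{j+1}$.

Each term of the expansion therefore factorizes over its arcs and its unmarked blocks. An unmarked block contributes $|\psi_{v_j}\rangle\langle\psi_{v_j}|$. A cluster $\mathcal F$ with arc $S$ contributes a Hermitian operator on $S$ that depends only on $\mathcal F$ and $v_S$. Its trace norm is at most $K^{4|S|}\lambda^{|\mathcal F|}$, because each junction inside $S$ costs a factor $\|\chi_j\|^2\|E_j^{-1}\|^2\le K^4$.

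Let $y_S(v_S)$ be the sum over all clusters with arc $S$. Such a cluster has at least $|S|/3$ faults, chosen among at most $M|S|$ locations. For $\lambda M\le1$,

$$
\|y_S\|\le K^{4|S|}(\lambda M)^{|S|/3}(1+1/M)^{M|S|}\le\big[eK^4(\lambda M)^{1/3}\big]^{|S|}.\tag{12}
$$

*Reweighting.* Fix one term (9). We now use Eq. (4) with the blocks as cells, so that

$$
F_j(s_j)=\tau_j+\kappa\xi_jP_j=\sum_{v_j}c_j(v_j|s_j)\,|\psi_{v_j}\rangle\langle\psi_{v_j}| ,
$$

with $c_j\ge0$ and $\sum_{v_j}c_j\le2$. Let $\bar\Theta(s)$ and $\bar y_S(s_S)$ be the sums of $\Theta(v)$ and $y_S(v_S)$ against the products of these coefficients. The factorization above reads

$$
\bar\Theta(s)=\sum_{\text{disjoint arcs}}\ \bigotimes_S\bar y_S(s_S)\otimes\bigotimes_{\text{other }j}F_j(s_j).
$$

By Eq. (5), $\mathbb E[f\bar\Theta]=\mathcal M(Tf)$ for every $f$, where $T$ is built from $T_S=T[\bar y_S]$ as in Lemma 2(b). Equations (5) and (12) give $\|T_S\|\le72^{-|S|}$ whenever

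$$
\lambda\le\frac1M\Big(\frac{\kappa}{144\,e\,K^4\,16^L}\Big)^3=e^{-O(\beta L)} .
$$

For such $\lambda$, the function $f_1=T^{-1}1$ is positive, and $\mathbb E[f_1\bar\Theta]=\mathcal M1=\bigotimes_j\tau_j$. Conjugating with $E$ gives

$$
E\Big(\bigotimes_j\tau_j\Big)E^\dagger=\mathbb E_s\sum_vf_1(s)\prod_j\big[c_j(v_j|s_j)\,\|\chi_j\|^2\big]\ \tilde\rho(a(v)).\tag{13}
$$

All the coefficients are nonnegative. By Theorem 1, $\rho_G$ is then a nonnegative combination of the states $\tilde\rho(a)$. Taking the trace shows that the coefficients sum to one.

*Small rings.* If $n<3L$, treat the ring as one cell, with $\tau=\rho_G$, $E=I$ and $\kappa=(2e^{2\beta})^{-n}$. The operators $\rho_G\pm\kappa P$ are positive semidefinite, and Lemma 1 prepares their eigenvectors in depth $2^{O(L)}$. Noise changes each output by at most $\lambda2^{O(L)}$ in trace norm. The reweighting step applies with a single arc, again for $\lambda\le e^{-O(\beta L)}$. ∎

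### C. Sampling the patterns

In this subsection $\beta$ is fixed, and constants may depend on it. We assign unit cost to real arithmetic and to problems whose size is independent of $n$, such as decomposing a block or compiling its gates.

**Proposition.** *Given $H$ and the noise channels, $\pi$ can be sampled to total variation distance $\varepsilon$ in time $\operatorname{poly}(n/\varepsilon)$.*

*Proof.* First draw the variables of Theorem 1, with probability proportional to $f_0\operatorname{Tr}[E(\bigotimes_j\tau_j)E^\dagger]$. Then draw $(s,v)$ with probability proportional to its coefficient in Eq. (13). In both steps the weight is a function $f$ of the form (3), multiplied by a nonnegative factor. That factor is the trace of a product of bounded-size matrices, one per block, because $E_j^\dagger E_j$ and $\|\chi_j\|$ couple only neighboring blocks.

Throughout the region $|\zeta_S|\le6^{-|S|}$, the ratio bound in Lemma 2(a) gives $|\partial\ln f/\partial\zeta_S|\le2^{|S|}$. Deleting all arcs longer than $k$ thus changes $\ln f$ by at most $n3^{-k}$. It suffices to take $k=O(\log(n/\varepsilon))$ and to know the remaining $\zeta_S$ to inverse-polynomial accuracy.

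These $\zeta_S$ are determined recursively by the restricted sums $f(S)$ on arcs of at most $k$ cells. For $f_0$, we obtain $f(S)$ by multiplying the $G_j$ with only their pieces inside $S$ retained. Those pieces come from the explicit series in Lemma 4, on $O(k)$ qubits. For $f_1$ we have $f(S)=T(S)^{-1}1$, which involves $2^{O(k)}$ fault sets. All the matrices have size $2^{O(k)}$.

The truncated weight is itself the trace of a product of matrices of size $2^{O(k)}$, whose indices also record the last $k$ variables and the start of the current arc. Its marginals can be computed in polynomial time, so the variables can be drawn one after another. ∎

### D. Ising model: optimality of the threshold

The one-qubit condition $\eta\le1-|\mathbf r|$ suggests a threshold of $e^{-O(\beta)}$. For interacting systems this is false. The next bound holds even with ancillas, error correction and unlimited depth, since it uses only the noise on the output qubits.

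**Theorem 3.** *Let $H=\frac13\sum_i(Z_iZ_{i+1}+Z_i-X_i)$, and suppose that $k=\lfloor e^{\beta/6}/8\rfloor\ge1$. If $4e^{-2k}<\eta\le1$, then*

$$
\lim_{n\to\infty}\ \min_\sigma\ \tfrac12\big\|\mathcal N_\eta^{\otimes n}[\sigma]-\rho_G\big\|_1=1 ,
$$

*where the minimum is over all $n$-qubit states.*

*Proof.* We first bound the norm of $\tilde X=e^{\beta H/2}X_1e^{-\beta H/2}$ from below, following Cao's sign-free expansion [20].

Use the operator basis $\prod_iZ_i^{a_i}X_i^{b_i}$. The commutator of a $Z$-string $P$ with a basis element $Q$ is $0$ or $2PQ$. The commutator of $-X_i$ with $Q$ is $0$ or $2QX_i$. Hence $[H,\cdot]$ has nonnegative matrix elements, and keeping only some of its paths gives a lower bound.

Starting from $X_1$, apply $Z_iZ_{i+1}$ and $-X_{i+1}$ alternately. After $2k-2$ steps we reach a string $Q$ with $b_1=\dots=b_k=1$. Its coefficient after imaginary time $3/2$ is at least $1/(2k-2)!\ge(2k)^{-2k}$. During the remaining time $\beta/2-3/2$, the terms $Z_1,\dots,Z_k$ alone return $Q$ to itself with amplitude $\cosh^k(\beta/3-1)$. The operator norm bounds every coefficient, so for large $n$

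$$
\|\tilde X\|\ge\Big(\frac{e^{\beta/3}}{8ek^2}\Big)^k\ge(8/e)^k\ge e^k .
$$

Now pass to the infinite chain using (F3). For local $O'$ and $O=e^{-\beta H/2}O'e^{\beta H/2}$, cyclicity of the trace at finite $n$ gives, in the limit,

$$
\omega(O^\dagger O)=\omega(O'O'^\dagger),\qquad\omega(X_1O^\dagger OX_1)=\omega(O'\tilde X\tilde X^\dagger O'^\dagger).
$$

The quasi-local algebra is simple, so its GNS representation is faithful. The supremum over $O'$ of the second quantity divided by the first is therefore $\|\tilde X\|^2>4/\eta$. Approximating $O$ by a local operator, we obtain a local observable

$$
W=O^\dagger O-\tfrac\eta4X_1O^\dagger OX_1\quad\text{with}\quad\omega(W)=-2\delta<0 .
$$

On the other hand, any state $\sigma'$ that has passed through $\mathcal N_\eta$ on qubit 1 satisfies

$$
\sigma'\ge\eta\,\tfrac I2\otimes\operatorname{Tr}_1\sigma'\ge\tfrac\eta4X_1\sigma'X_1 ,
$$

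and so $\operatorname{Tr}(W\sigma')\ge0$.

Measure $t$ translates of $W$ with disjoint supports, where the support of $W$ is taken to include qubit 1. Each measurement commutes with the noise on the other supports. In $\mathcal N_\eta^{\otimes n}[\sigma]$, each outcome therefore has nonnegative mean given the earlier ones. By Azuma's inequality, their average exceeds $-\delta$ with probability tending to $1$ as $t\to\infty$, uniformly in $n$ and $\sigma$. In $\omega$, clustering and Chebyshev's inequality make the average concentrate at $-2\delta$. Letting $n\to\infty$ and then $t\to\infty$ proves the claim. ∎

Depolarizing every output qubit is a noise of strength at most $2\eta$ in our model. Theorems 2 and 3 together show that the largest threshold valid for all Hamiltonians (1) and all $n$ is

$$
\lambda_{\rm opt}(\beta)=\exp\!\big(-e^{\Theta(\beta)}\big)\qquad(\beta\to\infty).
$$

## VI. Discussion and outlook

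We have shown that the exact noise cancellation found by Ilin and Arad for one qubit extends to interacting rings of any size, at every nonzero temperature, once the resets are classically correlated. As in PEC, the noise is undone by reweighting circuit instances. Here the weights are probabilities, so there is no sampling overhead, and the device outputs the state itself.

Compared with Ref. [3], we reach the same order of depth with noisy gates and a single fixed set of unitaries. The length scale of the pure states in the mixture also drops from doubly to singly exponential in $\beta$. Reference [3] proves statements that we do not: its states factorize over blocks, and it covers general finite-range and fermionic Hamiltonians.

Our results have two main limitations. First, the constants are far from practical. The proof gives no guarantee at the noise rates near $10^{-3}$ simulated in Ref. [1]. Theorem 3 shows that the double exponential is unavoidable in the worst case, although particular models may do much better. Second, computing $\pi$ requires knowledge of the noise. If each location is known to diamond-norm accuracy $\delta$, and the estimated noise is below threshold, the output error is $O(nD\delta)$.

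Several questions remain open. The output is linear in $\pi$, so the free energy is convex in it, and it would be useful to know whether a compact parametrization of $\pi$ can be trained without characterizing the noise. It would also be interesting to determine how well independent resets perform when the depth grows with $n$, and whether a threshold exists in two dimensions below the high-temperature regime.
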